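\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{booktabs,array}
\usepackage{hyperref}
\newcolumntype{L}[1]{>{\raggedright\arraybackslash}p{#1}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\Hsh}{H_{\mathrm{sh}}}
\newcommand{\Hco}{H_{\mathrm{cond}}}
\newcommand{\cC}{\check{C}}
\newcommand{\cH}{\check{H}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\PH}{\mathrm{PH}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\limA}{\lim\nolimits^{1}\mathbf{A}}
\newcommand{\sub}{\trianglelefteq}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
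\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}

\title{Condensed cohomology of analytic and coanalytic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Sheaf cohomology and condensed cohomology agree on compact Hausdorff
  spaces. We ask how far this comparison theorem can be extended among
  separable metrizable spaces, and the answer turns out to belong to
  descriptive set theory. It is consistent, relative to a weakly
  compact cardinal, that the two cohomologies agree on every
  \emph{analytic} space, in all degrees and for all discrete
  coefficients. On the other hand, $\ZFC$ proves that they differ on
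  every \emph{coanalytic} subset of the Cantor space that is not
  Borel. They differ in degree one or in degree two, and $\ZFC$ does
  not decide which. So it is consistent that a coanalytic subset of
  the Cantor space is Borel exactly when its second condensed
  cohomology group vanishes, and, relative to infinitely many Woodin
  cardinals, that the same condition singles out the analytic sets
  among the projective ones.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A topological space $X$ has two cohomologies with coefficients in an
abelian group~$A$. One is computed with sheaves on $X$, the other by
regarding $X$ as a condensed set, and they are related by a natural
\emph{comparison map}
\[
  \Hsh^p(X;A) \longrightarrow \Hco^p(X;A).
\]
Dyckhoff~\cite{Dyckhoff} and Clausen and Scholze~\cite{Scholze} proved
that this map is an isomorphism when $X$ is compact Hausdorff. Our
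problem is to find out how much of their theorem survives when $X$ is
instead \emph{separable metrizable}. The problem has three readings.
\begin{enumerate}
\item For \emph{condensed mathematics}, it asks whether replacing an
  ordinary space, such as the rationals, by a condensed set creates
  cohomology classes that the space did not have.
\item For \emph{algebraic topology}, it asks whether the cohomology of
  a space is the derived limit of the cohomologies of its compact
  subsets. Melikhov~\cite{Melikhov} obtains a statement of this kind
  after modifying the derived limits to take account of the topology
  on the set of compact subsets.
\item For \emph{set theory}, it asks whether every coherent family
  indexed by the compact subsets of $X$ is trivial, in the tradition
  that begins with Marde\v{s}i\'c and Prasolov~\cite{MP}.
\end{enumerate}

The comparison map is known to be an isomorphism for locally compact
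Hausdorff spaces~\cite{Haine} and for locally contractible
spaces~\cite[Proposition~3.47]{Mair}. See also~\cite[Section~2.5]{Brink}.
When such local hypotheses are dropped, set theory intervenes. Clausen
and Scholze observed that certain condensed $\Ext$ groups are derived
limits of the Marde\v{s}i\'c--Prasolov system~$\mathbf{A}$ and its
relatives. Bergfalk and Lambie-Hanson~\cite[Theorems~A and~B]{BL24}
show that the higher $\Ext$ groups from
$\prod_\omega\bigoplus_\omega\Z$ to $\Z$ consistently vanish, while
those from the non-separable group
$\prod_\omega\bigoplus_{\omega_1}\Z$ cannot all vanish. One might
therefore hope that, in a suitable model of set theory, the comparison
theorem holds for all separable metrizable spaces. The results above
leave this open, and they do not settle the case of the rationals
either.

We show that the hope is realized for analytic spaces and is refuted
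by coanalytic ones.

For the positive half we use the \emph{partition hypothesis} $\PH$ of
Bannister, Bergfalk, Moore and Todorcevic~\cite{BBMT}, which is
consistent relative to a weakly compact cardinal. Under $\PH$, the
comparison map is an isomorphism for every analytic space, of any
dimension, in every degree and for every group~$A$
(Theorem~\ref{thm:analytic}). Some hypothesis is necessary, since the
continuum hypothesis gives $\Hco^1(\Q;\Z) \neq 0$.

The partition hypothesis was extracted from~\cite{BL21,BBM} in order
to handle inverse systems indexed by sequences of natural numbers. By
a theorem of Christensen~\cite{Christensen}, the compact subsets of a
separable metrizable space have a monotone cofinal indexing of this
kind only when the space is Polish. Already in $\Q$ there are compact
sets of arbitrarily large countable Cantor--Bendixson rank, so that
the compact sets map cofinally to~$\omega_1$, and the analogue of $\PH$
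for $\omega_1$ is false~\cite{BBMT}. We get around this by working
with smaller ideals of compact sets, which do have such an indexing.
We prove that a cocycle on one of them is locally trivial as soon as
it extends to the \emph{squashed sums} of its members. Enlarging the
ideal in this way $\omega$ times removes all cohomology, and a
directed union then reaches all compact sets.

The negative half needs no axiom beyond $\ZFC$. A subset $X$ of the
Cantor space has no sheaf cohomology in positive degrees. If it is
coanalytic and not Borel, as the set of well-founded trees is, then
\[
  \Hco^1(X;\Z) \neq 0 \qquad\text{or}\qquad \Hco^2(X;\Z) \neq 0
\]
(Theorem~\ref{thm:escape}). Such a set carries an ordinal rank that is
bounded on each compact subset, and this allows us to plant in it, as
a pattern of discontinuities, the combinatorics of $\omega_1$ that
Bergfalk and Lambie-Hanson found in a non-separable group.
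Separability then gives a dichotomy. Either there is already an
obstruction in degree one, or the pattern cannot be realized by
functions on a countable dense set, which is an obstruction in degree
two. Each of the two groups vanishes in some model of $\ZFC$.

\subsection*{Organization}

Section~\ref{sec:prelim} reduces condensed cohomology to \v{C}ech
complexes of compact sets and states the set theory that we use.
Section~\ref{sec:analytic} introduces compact resolutions and squashed
sums and proves the comparison theorem for analytic spaces.
Section~\ref{sec:zero} analyses the first two cohomology groups of
zero-dimensional spaces and applies the analysis to coanalytic and
projective sets. Section~\ref{sec:discussion} collects the results and
restates them for derived limits.

\section{Preliminaries}
\label{sec:prelim}

We reason in $\ZFC$, and any further hypothesis is displayed in the
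statement that needs it. The material of this section is known, or is
a routine consequence of what is known.

\subsection{Spaces and sheaves}
\label{sec:spaces}

By a \emph{space} we mean a separable metrizable space, with a chosen
metric $d \le 1$. We write $\KK(X)$ for the set of compact subsets of
$X$, the empty one included. A space is \emph{analytic} if it is empty
or a continuous image of~$\N^\N$. It is \emph{zero-dimensional} if it
has a base of clopen sets. In that case every open cover is refined by
a countable partition into clopen sets, and so sheaf cohomology
vanishes in positive degrees.

Sheaves take values in abelian groups. For a sheaf $G$ on $X$ and any
subset $Y \subseteq X$, we write $G(Y)$ for the group of continuous
sections over $Y$ of the \'etal\'e space of~$G$. Because $X$ is
metrizable, such a section extends to a neighbourhood
of~$Y$~\cite[II.3.3]{Godement}. Hence, if $G$ is flabby, then
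$G(X) \to G(Y)$ is surjective and $G|_Y$ is flabby.

\subsection{\v{C}ech complexes}

Let $\UU = (U_i)_{i \in I}$ be a family of subsets of $X$, not
necessarily open, and let $\Phi$ be a presheaf of abelian groups
defined on their finite intersections. The \v{C}ech complex is
\[
  \cC^p(\UU;\Phi) = \prod_{(i_0,\dots,i_p) \in I^{p+1}}
  \Phi(U_{i_0} \cap \dots \cap U_{i_p}),
\]
with the usual differential $\delta$ and with cohomology
$\cH^p(\UU;\Phi)$. A set of subsets is regarded as a family indexed by
itself, and $\UU|V$ denotes the family $(U_i \cap V)_{i \in I}$. If
$\VV$ refines $\UU$, meaning that each member of $\VV$ lies in a
member of $\UU$, there is a map $\cH^p(\UU;\Phi) \to \cH^p(\VV;\Phi)$
that does not depend on any choices. In particular, two families that
refine each other have the same cohomology. A short exact sequence of
presheaves gives a long exact sequence of \v{C}ech cohomology groups.

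\begin{lemma}[Limits of complexes]
\label{lem:limits}
Let $\lambda$ be a limit ordinal and let $(M_\alpha)_{\alpha<\lambda}$
be an inverse system of cochain complexes with limit $M$. Suppose that
each map $M_{\alpha+1} \to M_\alpha$ is surjective and that
$M_\beta = \lim_{\alpha<\beta} M_\alpha$ for each limit
$\beta < \lambda$.
\begin{enumerate}
\item\label{it:chain} If $H^p(M_\alpha) = 0$ and
  $H^{p-1}(M_{\alpha+1}) \to H^{p-1}(M_\alpha)$ is surjective for
  every~$\alpha$, then $H^p(M) = 0$.
\item\label{it:tower} If $\lambda = \omega$ and for all $p$ and $j$
  there is $j' \ge j$ such that $H^p(M_{j'}) \to H^p(M_j)$ is zero,
  then $M$ is exact.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{it:chain}) Given a $p$-cocycle $(c_\alpha)$ of $M$, we choose
compatible cochains $b_\alpha$ with $\delta b_\alpha = c_\alpha$ by
recursion. The first choice is arbitrary, and the choice at a limit is
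forced. Given $b_\alpha$, take any $b$ with $\delta b = c_{\alpha+1}$.
The image of $b$ in $M_\alpha$ differs from $b_\alpha$ by a cocycle.
By the two surjectivity assumptions, this cocycle is the image of a
cocycle $z$ of $M_{\alpha+1}$, and we put $b_{\alpha+1} = b - z$.

(\ref{it:tower}) Both $\lim$ and $\lim^1$ vanish on each tower
$(H^p(M_j))_j$, and so the Milnor exact
sequence~\cite[Theorem~3.5.8]{Weibel} gives $H^p(M) = 0$.
\end{proof}

\begin{definition}[Acyclic ideals]
An \emph{ideal} on $X$ is a subset of $\KK(X)$ that contains the
finite sets and is closed under finite unions and closed subsets. For
a sheaf $G$ and an ideal $\II$, we write $\tC(\II;G)$ for the
augmented complex
\[
  0 \to G(X) \to \cC^0(\II;G) \to \cC^1(\II;G) \to \cdots,
\]
with $G(X)$ in degree $-1$. For an open set $U$, the complex
$\tC(\II|U;G)$ is augmented by $G(U)$ in the same way. We call $\II$
\emph{$G$-acyclic} if $\tC(\II;G)$ is exact.
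\end{definition}

These complexes are always exact in degree $-1$, because an ideal
covers~$X$.

\begin{lemma}
\label{lem:directed}
The union of a directed family of $G$-acyclic ideals is $G$-acyclic.
\end{lemma}

\begin{proof}
For a continuous increasing chain of ideals this is
Lemma~\ref{lem:limits}(\ref{it:chain}), restriction of cochains being
surjective. For a general family we argue by induction on its
cardinality. A countable directed family has a cofinal increasing
sequence. An uncountable one is the union of a continuous increasing
chain of directed subfamilies of smaller cardinality, obtained by
closing the initial segments of an enumeration under a choice of
binary upper bounds. The unions of these subfamilies are $G$-acyclic
by the induction hypothesis, and they form a continuous chain.
\end{proof}

\subsection{Condensed cohomology}

Fix an uncountable strong limit cardinal~$\kappa$. A \emph{condensed
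set} is a sheaf on the profinite sets of cardinality less
than~$\kappa$, for the finite jointly surjective
covers~\cite{Scholze}. A space $X$ gives the condensed set
$\underline X$ of continuous maps into $X$, and for a discrete abelian
group $A$ one defines
\[
  \Hco^p(X;A) = \Ext^p(\Z[\underline X], \underline A).
\]
Choose an injective resolution $\underline A \to J^\bullet$ and put
$J^q(Y) = \Hom(\Z[\underline Y], J^q)$, so that the complex
$J^\bullet(Y)$ computes the condensed cohomology of a space~$Y$. The
sheaf $J^q_Y$ on $Y$ given by $U \mapsto J^q(U)$ is injective, being
the direct image of an injective object along the geometric morphism
from condensed sets over $\underline Y$ to sheaves on~$Y$. The
comparison map is induced by the map $A_Y \to J_Y^\bullet$ out of the
constant sheaf.

\begin{theorem}[{\cite[Theorem~3.11]{Dyckhoff},
\cite[Theorem~3.2]{Scholze}, \cite[Corollary~4.12]{Haine}}]
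\label{thm:compact}
For a compact Hausdorff space, the comparison map is an isomorphism in
every degree and for every abelian group~$A$.
\end{theorem}

We write $C(K)$ for the group of continuous maps $K \to \Z$.

\begin{proposition}
\label{prop:descent}
\leavevmode
\begin{enumerate}
\item\label{it:criterion} If $\KK(X)$ is $G$-acyclic for every flabby
  sheaf $G$ on $X$, then the comparison map of $X$ is an isomorphism
  in every degree and for every~$A$.
\item\label{it:zerodim} If $X$ is zero-dimensional, then
  $\Hco^p(X;\Z) \cong \cH^p(\KK(X);C)$.
\end{enumerate}
\end{proposition}

\begin{proof}
A continuous map from a profinite set has compact image, and so
$\coprod_{K \in \KK(X)} \underline K \to \underline X$ is an
epimorphism. Its \v{C}ech nerve consists of the coproducts of the
intersections $K_0 \cap \dots \cap K_p$, and the free abelian groups
on the nerve form a resolution of $\Z[\underline X]$. Since each $J^q$
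is injective, it follows that
$J^\bullet(X) \to \Tot \cC(\KK(X);J^\bullet)$ is a quasi-isomorphism.

(\ref{it:criterion}) Choose an injective resolution
$A_X \to G^\bullet$ and a chain map $G^\bullet \to J_X^\bullet$
under~$A_X$. For compact $K$, the composite
$G^\bullet|_K \to J_X^\bullet|_K \to J_K^\bullet$ is a chain map under
$A_K$ whose domain is a flabby resolution of~$A_K$. So
$G^\bullet(K) \to J^\bullet(K)$ induces the comparison map of $K$, and
is a quasi-isomorphism by Theorem~\ref{thm:compact}. These maps are
natural in $K$, and so the lower arrow of the commutative square
\[
\begin{tikzcd}
  G^\bullet(X) \arrow[r] \arrow[d] & J^\bullet(X) \arrow[d] \\
  \Tot \cC(\KK(X);G^\bullet) \arrow[r] & \Tot \cC(\KK(X);J^\bullet)
\end{tikzcd}
\]
is a quasi-isomorphism. We have seen that the right arrow is one, and
the left arrow is one by hypothesis. Hence so is the upper arrow.

(\ref{it:zerodim}) Take $A = \Z$. By Theorem~\ref{thm:compact}, the
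complex $J^\bullet(K)$ is a resolution of $C(K)$ for each compact
$K \subseteq X$. Hence $\cC(\KK(X);C) \to \Tot \cC(\KK(X);J^\bullet)$
is a quasi-isomorphism.
\end{proof}

\subsection{Set theory}
\label{sec:settheory}

Let $\Omega$ be the set of strictly increasing functions $\N \to \N$.
We write $f \le^k g$ if $f(i) \le g(i)$ for all $i \ge k$. Then
$f \le g$ means $f \le^0 g$, and $f \le^* g$ means that $f \le^k g$
for some~$k$. For non-empty tuples $\sigma,\tau$ of elements of
$\Omega$, we write $\sigma \sub \tau$ if $\sigma$ arises from $\tau$
by deleting zero or more entries. A \emph{$p$-flag} is a sequence
$\sigma_0 \sub \dots \sub \sigma_p$ with $\sigma_i \in \Omega^{i+1}$.

\begin{definition}[{The partition hypothesis~\cite[Section~3]{BBMT}}]
\label{def:PH}
The statement $\PH$ says that for every $p \in \N$ and every colouring
of $\Omega^{p+1}$ by natural numbers there is a function
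$F : \Omega \cup \Omega^2 \cup \dots \cup \Omega^{p+1} \to \Omega$
such that
\begin{enumerate}
\item $f \le^* F(f)$ for every $f \in \Omega$,
\item $F(\sigma) \le^* F(\tau)$ whenever $\sigma \sub \tau$,
\item the colour of $(F(\sigma_0),\dots,F(\sigma_p))$ is the same for
  all $p$-flags.
\end{enumerate}
\end{definition}

\begin{theorem}[{\cite[Theorem~6.1]{BBMT}}]
\label{thm:PH}
The hypothesis $\PH$ holds after a finite support iteration of Hechler
forcing whose length is a weakly compact cardinal.
\end{theorem}

\begin{definition}[Coherent families]
\label{def:coherent}
Let a set $D$ be partitioned into \emph{columns} $D_n$, $n \in \N$.
For functions $u,v$ on subsets of $D$, we write $u =^* v$ if, in all
but finitely many columns, they agree wherever both are defined. A
subset of $D$ is \emph{thin} if it meets each column in a finite set.
A family of functions $t_E : E \to \Z$, indexed by the thin sets, is
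\emph{coherent} if $t_E =^* t_{E'}$ for all $E,E'$, and is
\emph{trivial} if some $t : D \to \Z$ satisfies $t =^* t_E$ for
all~$E$.
\end{definition}

By~\cite{MP}, the equation $\limA = 0$ is equivalent to the triviality
of all coherent families on $\N \times \N$, and we use it only as a
name for this statement. It implies the same for every countable
set~$D$, which can be embedded in $\N \times \N$ column by column. It
is false under the continuum hypothesis $\CH$~\cite{MP}, and it is
consistent with $\ZFC$~\cite{DSV}.

We also need two classical theorems of $\ZFC$.

\begin{theorem}
\label{thm:classical}
\leavevmode
\begin{enumerate}
\item\label{it:injections} There are injections
  $e_\alpha : \alpha \to \N$, for $\alpha < \omega_1$, any two of
  which differ at only finitely many points of their common
  domain~\cite[proof of Theorem~II.5.9]{Kunen}.
\item\label{it:bounded} A coanalytic subset $X$ of a Polish space is
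  an increasing union of Borel sets $X^\xi$, $\xi < \omega_1$, such
  that every analytic subset of $X$ lies in one of
  them~\cite[34.4 and 35.23]{Kechris}.
\end{enumerate}
\end{theorem}

\section{Analytic spaces}
\label{sec:analytic}

Here we verify the criterion of
Proposition~\ref{prop:descent}(\ref{it:criterion}) under $\PH$.
Throughout the section, $X$ is a non-empty analytic space and $G$ is a
flabby sheaf on it.

\subsection{Compact resolutions and squashed sums}

\begin{definition}[$\Omega$-ideals]
A \emph{compact resolution} of $X$ is a cover $(K_f)_{f \in \Omega}$
by compact sets such that $K_f \subseteq K_g$ whenever $f \le g$. The
compact sets that lie in some $K_f$ form an ideal, and an ideal that
arises in this way is called an \emph{$\Omega$-ideal}.
\end{definition}

For $x \in X$ and $n \in \N$, consider the ball and the ring
\[
  B_n(x) = \{y \mid d(x,y) < 2^{-n}\}, \qquad
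  R_n(x) = \{y \mid 2^{-n-1} \le d(x,y) \le 2^{-n}\}.
\]
The rings are closed and cover $X \setminus \{x\}$, and $B_k(x)$ is
disjoint from $R_n(x)$ for $n < k$.

\begin{definition}[Squashed sums]
The \emph{squashed sum} at $x$ of a sequence of compact sets $L_n$ is
the compact set
\[
  \Sigma_x (L_n)_n = \{x\} \cup \bigcup_{n} \big(L_n \cap R_n(x)\big).
\]
\end{definition}

This is a metric version of the operation of the same name with which
Escard\'o~\cite{Escardo2013,Escardo2026} builds compact sets of
increasing ordinal rank.

For $f \in \Omega$, define $f^{(n)} \in \Omega$ by
$f^{(n)}(i) = f(n+i)$. We have $f \le f^{(n)}$, and $f \le^k g$
implies $f^{(n)} \le g^{(n)}$ for $n \ge k$.

\begin{lemma}
\label{lem:ideals}
\leavevmode
\begin{enumerate}
\item\label{it:cover} Every compact subset of $X$ belongs to an
  $\Omega$-ideal.
\item\label{it:join} The ideal generated by a sequence of
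  $\Omega$-ideals is an $\Omega$-ideal.
\item\label{it:plus} For every $\Omega$-ideal $\II$ there is an
  $\Omega$-ideal $\II^+ \supseteq \II$ that contains the squashed sum,
  at every point, of every sequence of members of~$\II$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{it:cover}) Let $\varphi : \N^\N \to X$ be a continuous
surjection. For a compact set~$L$, take the resolution
$K_f = L \cup \varphi[\{g \in \N^\N \mid g \le f\}]$.

(\ref{it:join}) Given resolutions $(K^j_f)_f$ for $j \in \N$, take
$K_f = \bigcup_{j \le f(0)} K^j_f$.

(\ref{it:plus}) Let $(K_f)$ generate $\II$ and put
\[
  K^+_f = \bigcup_n\, \{y \in K_{f^{(n)}} \mid d(y,K_f) \le 2^{-n}\},
\]
the distance to the empty set being infinite. The terms of the union
are compact, and the first one is~$K_f$. A sequence in $K_f^+$ either
has a subsequence within one term, or has a subsequence whose distance
to $K_f$ tends to zero. In both cases it has a cluster point in
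$K_f^+$, and so $K_f^+$ is compact. These sets grow with $f$, and
hence form a compact resolution. Now let $x \in K_g$ and
$L_n \subseteq K_{g_n}$. The inequalities $g \le f$ and
$g_n \le f^{(n)}$ impose finitely many lower bounds on each value
of~$f$, and so some $f \in \Omega$ satisfies them all. Then
$\Sigma_x (L_n)_n \subseteq K_f^+$.
\end{proof}

\subsection{Local vanishing}

The next theorem contains our only use of $\PH$. The cofinality
argument in step~(3) and the subdivision in step~(4) adapt the method
by which additivity of derived limits is obtained
in~\cite{BL21,BBM,BBMT}.

\begin{theorem}[Local vanishing]
\label{thm:local}
Assume $\PH$. Let $\II$ be an $\Omega$-ideal, let $U$ be an open
neighbourhood of a point $x$, and let $c$ be a cocycle of degree
$p \ge 0$ in $\tC(\II^+|U;G)$. Then there is an open set $V$ with
$x \in V \subseteq U$ such that $c$ restricts to a coboundary in
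$\tC(\II|V;G)$.
\end{theorem}

\begin{proof}
For $p = 0$, the cocycle amounts to a section over $U$ of the
\'etal\'e space that is continuous on $K \cap U$ for each
$K \in \II^+$. A convergent sequence, together with its limit, is a
squashed sum of finite sets, and so belongs to~$\II^+$. The section is
therefore sequentially continuous, and hence continuous, and we take
$V = U$.

Now let $p \ge 1$, let $(K_f)$ generate $\II$, and write
$B_k = B_k(x)$ and
\[
  S_f = U \cap \Sigma_x \big(K_{f^{(n)}}\big)_n .
\]
The family $(S_f)_{f \in \Omega}$ refines $\II^+|U$, and it is refined
by $\II|U$ because $K_f \cap U \subseteq S_f$. So we may regard $c$ as
a cocycle of $(S_f)$, and it suffices to make it a coboundary of
$(S_f \cap V)$. Every $S_f$ contains $x$, and
\begin{equation}
\label{eq:monotone}
  f \le^k g \quad\text{implies}\quad S_f \cap B_k \subseteq S_g .
\end{equation}

\emph{(1) Removing the germs at $x$.} Fix $f_* \in \Omega$. For each
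$\sigma \in \Omega^p$, flabbiness gives a global section $b(\sigma)$
whose value at $x$ is that of $c(f_*,\sigma)$. For
$\tau \in \Omega^{p+1}$, the cocycle identity at $(f_*,\tau)$ shows
that $c(\tau)$ and $(\delta b)(\tau)$ have the same value at~$x$.
Replacing $c$ by $c - \delta b$, we may suppose that each $c(\tau)$ is
zero at $x$, and hence on a neighbourhood of $x$ in its domain.

\emph{(2) Making the neighbourhood uniform.} Colour a
$\le^*$-increasing tuple $(g_0,\dots,g_p)$ by the least $k$ such that
$g_0 \le^k \dots \le^k g_p$ and $c(g_0,\dots,g_p)$ is zero at all
points of its domain that lie in~$B_k$. Give the other tuples the
colour~$0$. Let $F$ be as in Definition~\ref{def:PH}, with constant
colour~$k$. Then
\begin{equation}
\label{eq:flags}
  c(F(\sigma_0),\dots,F(\sigma_p)) \text{ is zero within $B_k$, for
  every $p$-flag.}
\end{equation}
Moreover, any two tuples $\sigma \sub \tau$ in the domain of $F$ occur
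in a common $p$-flag, and so they satisfy $F(\sigma) \le^k F(\tau)$.

\emph{(3) Passing to a cofinal family.} We claim that, for some
$m \ge k$, every $g \in \Omega$ satisfies $g \le^m F(f)$ for some
$f \in \Omega$. Otherwise choose a counterexample $g_m$ for each
$m \ge k$, and choose $g \in \Omega$ with $g(i) \ge g_m(i)$ whenever
$k \le m \le i$. For large $m$ we get $g_m \le^m g \le^m F(g)$, which
is a contradiction. With such an~$m$, put
\[
  V = U \cap B_m, \qquad T_f = S_{F(f)} \cap V .
\]
By~\eqref{eq:monotone}, the families $(T_f)$ and $(S_f \cap V)$ refine
each other. It thus remains to show that
\[
  c'(f_0,\dots,f_p) = c(F(f_0),\dots,F(f_p))
\]
is a coboundary of the family $(T_f)$.

\emph{(4) Subdividing.} Let $Z_j$ be the free abelian group on
$\Omega^{j+1}$, with the usual boundary~$\partial$. For
$\tau = (f_0,\dots,f_j)$ with $j \le p$, put
\[
  T_\tau = T_{f_0} \cap \dots \cap T_{f_j}, \qquad
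  N(\tau) = \{F(\sigma) \mid \sigma \sub \tau\}.
\]
If $\sigma \sub \tau$ and $f$ is an entry of $\sigma$, then
$F(f) \le^k F(\sigma)$, and so
$T_\tau \subseteq T_f \subseteq S_{F(\sigma)}$
by~\eqref{eq:monotone}. We can therefore evaluate $c$, by linearity,
on any $p$-chain with vertices in $N(\tau)$, and obtain a section
over~$T_\tau$. As $c$ is a cocycle, the result is zero on the boundary
of a $(p+1)$-chain with vertices in~$N(\tau)$.

Write $z * g$ for the chain obtained by appending $g$ to each tuple of
a chain~$z$. If $z \in Z_{j-1}$ is a cycle, which for $j = 1$ is taken
to mean that its coefficients sum to zero, then
$\partial(z * g) = (-1)^j z$. For $j \le p$ we define homomorphisms
$a, s : Z_j \to Z_j$ and $h : Z_j \to Z_{j+1}$. The map $a$ applies
$F$ to each entry of a tuple. In degree zero we put $s = a$ and
$h = 0$, and for $\tau \in \Omega^{j+1}$ with $j \ge 1$ we put
\[
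  s\tau = (-1)^j\, (s\partial\tau) * F(\tau), \qquad
  h\tau = (-1)^{j+1}\, (a\tau - s\tau - h\partial\tau) * F(\tau).
\]
By induction on $j$, the two chains in parentheses are cycles, so that
\[
  \partial s\tau = s\partial\tau, \qquad
  \partial h\tau = a\tau - s\tau - h\partial\tau .
\]
The same induction shows that $a\tau$, $s\tau$ and $h\tau$ have their
vertices in $N(\tau)$, and that $s\tau$ is a combination of tuples
$(F(\sigma_0),\dots,F(\sigma_j))$ that come from $j$-flags.

Finally, let $\tau \in \Omega^{p+1}$ and evaluate $c$ on the second
equation, over~$T_\tau$. The left side gives zero, and so does $s\tau$
by~\eqref{eq:flags}. Hence $c'(\tau) = c(a\tau) = c(h\partial\tau)$.
This says that $c' = \delta b'$, where $b'(\sigma) \in G(T_\sigma)$ is
defined for $\sigma \in \Omega^p$ by $b'(\sigma) = c(h\sigma)$.
\end{proof}

\subsection{The comparison theorem}

\begin{lemma}
\label{lem:acyclic}
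Under $\PH$, every $\Omega$-ideal is contained in a $G$-acyclic
$\Omega$-ideal.
\end{lemma}

\begin{proof}
Let $\II_0$ be the given ideal, and put $\II_{j+1} = \II_j^+$ and
$\II_\infty = \bigcup_j \II_j$. The last one is an $\Omega$-ideal by
Lemma~\ref{lem:ideals}(\ref{it:join}).

The assignment $U \mapsto \tC(\II_j|U;G)$ is a complex of sheaves
on~$X$. Its terms are $G$ and products of sheaves of the form
$U \mapsto G(K \cap U)$, and so they are flabby
(Section~\ref{sec:spaces}). Its cohomology sheaves
$\mathcal{H}^q_j$ vanish for $q < 0$. Hence we have a first quadrant
spectral sequence
\[
  E_2^{r,q} = \Hsh^r(X;\mathcal{H}^q_j) \;\Longrightarrow\;
  H^{r+q}\big(\tC(\II_j;G)\big),
\]
which is natural for restriction from $\II_{j+1}$ to~$\II_j$. By
Theorem~\ref{thm:local}, the maps
$\mathcal{H}^q_{j+1} \to \mathcal{H}^q_j$ are zero on every stalk.
Restriction is therefore zero on $E_2$, hence on $E_\infty$, and so it
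raises the filtration of the abutment by one. In degree $p$ this
filtration has $p+1$ graded pieces. It follows that
\[
  H^p\big(\tC(\II_{j+p+1};G)\big) \longrightarrow
  H^p\big(\tC(\II_j;G)\big)
\]
is zero. The complex $\tC(\II_\infty;G)$ is the limit of the complexes
$\tC(\II_j;G)$, and so it is exact by
Lemma~\ref{lem:limits}(\ref{it:tower}).
\end{proof}

\begin{theorem}
\label{thm:analytic}
Assume $\PH$. For every analytic space $X$, every abelian group $A$
and every $p$, the comparison map $\Hsh^p(X;A) \to \Hco^p(X;A)$ is an
isomorphism.
\end{theorem}

\begin{proof}
We may suppose that $X$ is non-empty. Let $G$ be flabby. By
Lemma~\ref{lem:ideals}(\ref{it:cover},\ref{it:join}) and
Lemma~\ref{lem:acyclic}, the $G$-acyclic $\Omega$-ideals form a
directed family with union $\KK(X)$. So $\KK(X)$ is $G$-acyclic by
Lemma~\ref{lem:directed}, and
Proposition~\ref{prop:descent}(\ref{it:criterion}) applies.
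\end{proof}

\section{Zero-dimensional spaces}
\label{sec:zero}

We turn to the obstructions. In this section $X$ is zero-dimensional
and is no longer assumed to be analytic. Using
Proposition~\ref{prop:descent}(\ref{it:zerodim}), we abbreviate
\[
  H^p(X) = \Hco^p(X;\Z) \cong \cH^p(\KK(X);C).
\]
Any non-zero class of positive degree is a failure of the comparison
theorem.

\subsection{Columns}

\begin{definition}[Column decompositions]
A \emph{column decomposition} at a point $x$ is a partition of
$X \setminus \{x\}$ into possibly empty sets $X_n$, clopen in $X$,
such that each neighbourhood of $x$ contains all but finitely many of
them. We put $Y_n = Y \cap X_n$ for $Y \subseteq X$, we use the
relation $=^*$ of Definition~\ref{def:coherent} for these columns, and
we write $\KK_x$ for the set of compact sets that contain~$x$.
\end{definition}

The successive differences of a decreasing clopen base at $x$,
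starting with~$X$, form a column decomposition, and merging finite
blocks of consecutive columns gives another one. The members of
$\KK_x$ are exactly the sets $\{x\} \cup \bigcup_n L_n$ with
$L_n \subseteq X_n$ compact.

\begin{lemma}
\label{lem:dense}
Assume $\limA = 0$. Let $D \subseteq X \setminus \{x\}$ be countable,
and let $t_K : K \setminus \{x\} \to \Z$, for $K \in \KK_x$, be
functions, continuous or not, with $t_K =^* t_L$ for all $K,L$. Then
there is $t : D \to \Z$ with $t =^* t_K$ for all~$K$.
\end{lemma}

\begin{proof}
For thin $E \subseteq D$ the set $E \cup \{x\}$ is compact. Let $t$
trivialize the coherent family of the functions $t_{E \cup \{x\}}$. If
$t$ differed from some $t_K$ in infinitely many columns, then one
point of disagreement from each would give a thin set
$E \subseteq K \cap D$, and $t_{E \cup \{x\}}$ could not be related by
$=^*$ to both $t$ and~$t_K$.
\end{proof}

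Define presheaves on $\KK_x$ by
\[
  C^{\oplus}(K) = \bigoplus_n C(K_n), \qquad
  C^{\Pi}(K) = \prod_n C(K_n), \qquad
  Q = C^{\Pi}/C^{\oplus}.
\]

\begin{lemma}
\label{lem:quotient}
\leavevmode
\begin{enumerate}
\item\label{it:Q0} Suppose that $H^1(X) = 0$. If
  $w_K \in C^\Pi(K)$, for $K \in \KK_x$, satisfy $w_K =^* w_L$ for all
  $K,L$, then there is $w : X \setminus \{x\} \to \Z$ with
  $w =^* w_K$ for all~$K$.
\item\label{it:Q1} If $H^1(X) = H^2(X) = 0$, then
  $\cH^1(\KK_x;Q) = 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The families $\KK_x$ and $\KK(X)$ refine each other. On $\KK_x$,
evaluation at $x$ splits $C$ as $\Z \oplus C^\oplus$, and the constant
presheaf $\Z$ has the cohomology of a simplex. So
$\cH^p(\KK_x;C^\oplus) \cong H^p(X)$ for $p \ge 1$. The families
$\KK_x|X_n$ and $\KK(X_n)$ also refine each other, so that
$\cH^p(\KK_x;C^\Pi) \cong \prod_n H^p(X_n)$. We get an exact sequence
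\[
  \cH^0(C^\Pi) \to \cH^0(Q) \to H^1(X) \to \prod_n H^1(X_n) \to
  \cH^1(Q) \to H^2(X).
\]
An element of $\cH^0(C^\Pi)$ glues to a function on
$X \setminus \{x\}$, which gives~(\ref{it:Q0}). As $X_n$ is clopen,
$H^1(X_n)$ is a direct summand of $H^1(X)$, which gives~(\ref{it:Q1}).
\end{proof}

\subsection{The first cohomology group}

Among spaces that are not locally compact, the vanishing of $H^1$ does
not depend on the space.

\begin{theorem}
\label{thm:H1}
\leavevmode
\begin{enumerate}
\item\label{it:H1zero} If $\limA = 0$, then $H^1(X) = 0$ for every
  zero-dimensional space~$X$.
\item\label{it:H1conv} If $H^1(X) = 0$ for some zero-dimensional space
  $X$ that is not locally compact, then $\limA = 0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(\ref{it:H1zero}) Let $c$ be a cocycle in $\cC^1(\KK(X);C)$, and define
$s_K : K \to \Z$ by $s_K(y) = c(\{y\},K)(y)$. The cocycle identity
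gives $s_L - s_K = c(K,L)$ on $K \cap L$, and so these differences are
continuous. If we find $s : X \to \Z$ such that $s_K - s$ is
continuous on $K$ for every $K$, then $c$ is the coboundary of
$(s_K - s)_K$. Since open covers are refined by clopen partitions, it
is enough to find such an $s$ on a clopen neighbourhood of a given
point~$x$.

Fix a column decomposition at $x$ and a countable dense subset $D$ of
$X \setminus \{x\}$. For $K \in \KK_x$ put $t_K = s_K - s_K(x)$. Each
difference $t_K - t_L$ is continuous and is zero at $x$, so that
$t_K =^* t_L$. Let $t : D \to \Z$ be given by Lemma~\ref{lem:dense}.

Call a compact set $L$ \emph{full} if $L \cap D$ is dense in~$L$.
Every compact subset $L$ of a column lies in a full subset of that
column: if $L$ is non-empty, add to it, for each~$i$, a finite set of
points of $D$ in the column at Hausdorff distance at most $2^{-i}$
from~$L$. Call the column $X_n$ \emph{good} if, for every full
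$L \subseteq X_n$, the function $s_L - t$ on $L \cap D$ has a
continuous extension $r_L$ to~$L$. All but finitely many columns are
good. Otherwise, choose a counterexample in each bad column and let
$K \in \KK_x$ be the union of these sets and~$\{x\}$. For large $n$ we
have $t = t_K$ on $K_n \cap D$, and so $s_{K_n} - t_K$ is a continuous
extension after all.

Let $V$ be the clopen set that consists of $x$ and the good columns.
For full sets $L \subseteq L'$ in a good column, the functions
$s_L - r_L$ and $s_{L'} - r_{L'}$ agree on $L$, because their
difference is continuous and both equal $t$ on $L \cap D$. So these
functions glue. Together with $s(x) = 0$, they define a function
$s : V \to \Z$ that agrees with $t$ on $V \cap D$. To check that
$s_K - s$ is continuous for a compact $K \subseteq V$, we may enlarge
$K$ so that it contains $x$ and all $K_n$ are full. Then $t_K - s$ is
continuous on each~$K_n$. For large $n$ it is zero on $K_n \cap D$,
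and hence on~$K_n$. As it is also zero at $x$, it is continuous
on~$K$.

(\ref{it:H1conv}) Let $x$ have no compact neighbourhood. In a column
decomposition at $x$, infinitely many columns are non-compact, and by
merging we arrange that all are. Partition each $X_n$ into non-empty
clopen sets $X_{n,k}$, $k \in \N$, and choose points
$z_{n,k} \in X_{n,k}$. Let $(t_E)$ be a coherent family on
$\N \times \N$. For $K \in \KK_x$, the set
$E(K) = \{(n,k) \mid K \cap X_{n,k} \neq \emptyset\}$ is thin. Let
$w_K \in C^\Pi(K)$ take the value $t_{E(K)}(n,k)$ on $K \cap X_{n,k}$.
Then $w_K =^* w_L$ for all $K,L$. Take $w$ as in
Lemma~\ref{lem:quotient}(\ref{it:Q0}) and put $t(n,k) = w(z_{n,k})$.
For thin $E$, the compact set
$K = \{x\} \cup \{z_{n,k} \mid (n,k) \in E\}$ has $E(K) = E$, and so
$t =^* t_E$.
\end{proof}

Under $\CH$ no higher degree contributes. The following is an instance
of the vanishing theorems that go back to Goblot~\cite{Goblot}.

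\begin{proposition}
\label{prop:CH}
Under $\CH$, we have $H^p(X) = 0$ for every zero-dimensional space $X$
and every $p \ge 2$.
\end{proposition}

\begin{proof}
Let $L_0 \subseteq L_1 \subseteq \cdots$ be compact. The cohomology of
the family $(L_i)_{i \le j}$ is $C(L_j)$, concentrated in degree zero,
and $C(L_{j+1}) \to C(L_j)$ is surjective. By
Lemma~\ref{lem:limits}(\ref{it:chain}), the whole sequence has no
cohomology in positive degrees. By refinement, the same holds for
every countable directed subset of $\KK(X)$. Under $\CH$, the set
$\KK(X)$ is the union of a continuous increasing $\omega_1$-chain of
such subsets, and we apply Lemma~\ref{lem:limits}(\ref{it:chain})
again.
\end{proof}

\begin{example}
The space $\Q$ has $H^1(\Q) \neq 0$ under $\CH$, by
Theorem~\ref{thm:H1}(\ref{it:H1conv}), and $H^p(\Q) = 0$ for all
$p \ge 1$ under $\PH$, by Theorem~\ref{thm:analytic}.
\end{example}

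\subsection{Escaping sequences}

\begin{definition}[Escaping sequences]
A sequence $(y_\xi)_{\xi<\omega_1}$ of points of $X$ is
\emph{escaping} if each compact subset of $X$ contains $y_\xi$ for
only countably many~$\xi$.
\end{definition}

\begin{examples}
\label{ex:escape}
The following spaces have escaping sequences.
\begin{enumerate}
\item\label{it:coanalytic} Any coanalytic subset of $2^\N$ that is not
  Borel.
\item\label{it:hard} Any $X \subseteq 2^\N$ such that
  $\varphi^{-1}[X]$ is coanalytic and not Borel for some continuous
  map $\varphi : 2^\N \to 2^\N$.
\item\label{it:bernstein} Any uncountable space whose compact subsets
  are countable, for instance a Bernstein subset of~$2^\N$.
\end{enumerate}
\end{examples}

\begin{proof}
(\ref{it:coanalytic}) With the notation of
Theorem~\ref{thm:classical}(\ref{it:bounded}), choose
$y_\xi \in X \setminus X^\xi$. A compact subset of $X$ lies in some
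$X^\eta$, and so it omits $y_\xi$ for all $\xi \ge \eta$.

(\ref{it:hard}) The preimage of a compact subset of $X$ is a compact
subset of $\varphi^{-1}[X]$. So $\varphi$ carries an escaping sequence
of $\varphi^{-1}[X]$ to one of~$X$.

(\ref{it:bernstein}) Any injective $\omega_1$-sequence will do.
\end{proof}

\begin{theorem}
\label{thm:escape}
If a zero-dimensional space $X$ has an escaping sequence, then
$H^1(X) \neq 0$ or $H^2(X) \neq 0$.
\end{theorem}

\begin{proof}
Suppose that both groups vanish.

\emph{The points.} The range $Y$ of the sequence is uncountable and
meets each compact set in a countable set. After deleting countably
many points from $Y$, every open set that meets $Y$ meets it in an
uncountable set. Fix $x \in Y$. It has no compact neighbourhood, and
so $\limA = 0$ by Theorem~\ref{thm:H1}(\ref{it:H1conv}). In a column
decomposition at $x$, infinitely many columns meet~$Y$, and by merging
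we arrange that all do. Let $D$ be a countable dense subset of
$X \setminus \{x\}$, and for each $n$ choose distinct points
$y_{n,\xi} \in Y_n \setminus D$, for $\xi < \omega_1$. For each
$K \in \KK_x$, choose $\alpha(K) < \omega_1$ such that
\begin{equation}
\label{eq:alpha}
  y_{n,\xi} \in K \quad\text{implies}\quad \xi < \alpha(K).
\end{equation}

\emph{The discontinuities.} For each $n$ and $\xi$, choose distinct
points $d^{\,n,\xi}_i \in D_n$ that converge to $y_{n,\xi}$ as
$i \to \infty$. Surround them by pairwise disjoint clopen subsets of
$X_n \setminus \{y_{n,\xi}\}$ whose diameters tend to zero, and let
$h_{n,\xi} : X_n \to \Z$ be the characteristic function of the union
of those with odd index. Then $h_{n,\xi}$ is continuous at every point
other than $y_{n,\xi}$, and it alternates between $0$ and $1$ along
the chosen sequence. With the injections of
Theorem~\ref{thm:classical}(\ref{it:injections}), define
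$u_\alpha : X \setminus \{x\} \to \Z$ by
\[
  u_\alpha|_{X_n} =
  \begin{cases}
    h_{n,\xi} & \text{if $\xi < \alpha$ and $e_\alpha(\xi) = n$,} \\
    0 & \text{if $n$ is not in the range of $e_\alpha$.}
  \end{cases}
\]

\emph{The cocycle.} We claim that, for $K,L \in \KK_x$, the function
$u_{\alpha(L)} - u_{\alpha(K)}$ is continuous on $K_n \cap L_n$ for
all large~$n$. By symmetry, suppose that $\alpha = \alpha(K)$ is at
most $\beta = \alpha(L)$. For large $n$ we have
$e_\alpha^{-1}(n) = e_\beta^{-1}(n) \cap \alpha$. If this set is
non-empty, then $u_\alpha = u_\beta$ on~$X_n$. If it is empty, then
$u_\alpha$ is zero on~$X_n$, while $u_\beta$ is either zero or
$h_{n,\xi}$ with $\xi \ge \alpha$, and the latter is continuous on
$K_n$ by~\eqref{eq:alpha}. This proves the claim.

The differences $u_{\alpha(L)} - u_{\alpha(K)}$ thus define a cocycle
in $\cC^1(\KK_x;Q)$, which is a coboundary by
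Lemma~\ref{lem:quotient}(\ref{it:Q1}). That is, there are
$v_K \in C^\Pi(K)$ such that the functions
\[
  t_K = u_{\alpha(K)} - v_K \;:\; K \setminus \{x\} \to \Z
\]
satisfy $t_K =^* t_L$ for all $K,L$. By Lemma~\ref{lem:dense}, there
is $t : D \to \Z$ with $t =^* t_K$ for all~$K$.

\emph{Recovering the discontinuities from $t$.} Put
\[
  O_n = \big\{\xi < \omega_1 \;\big|\; \text{the sequence
  $\big(t(d^{\,n,\xi}_i)\big)_i$ is not eventually constant}\big\}.
\]
We claim that every $\alpha < \omega_1$ satisfies
\begin{equation}
\label{eq:trace}
  O_n \cap \alpha = e_\alpha^{-1}(n) \quad\text{for all large $n$.}
\end{equation}
If not, there is an infinite set $I \subseteq \N$ and, for each
$n \in I$, an ordinal $\xi_n < \alpha$ that belongs to exactly one of
the two sides. The set
\[
  K = \{x\} \cup \bigcup_{n \in I}
  \big(\{y_{n,\xi_n}\} \cup \{d_i^{\,n,\xi_n} \mid i \in \N\}\big)
\]
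is compact, and $\beta = \alpha(K)$ exceeds every~$\xi_n$. For large
$n \in I$, we have $t = u_\beta - v_K$ along the sequence
$(d_i^{\,n,\xi_n})_i$. The function $v_K$ is continuous on $K_n$, and
so is eventually constant along this sequence. The function $u_\beta$
alternates along it if $e_\beta(\xi_n) = n$, and otherwise is
continuous at its limit. Hence, for large $n \in I$, we have
$\xi_n \in O_n$ if and only if $e_\beta(\xi_n) = n$. But $e_\alpha$
and $e_\beta$ differ at finitely many points only, and so for large
$n$ this is equivalent to $e_\alpha(\xi_n) = n$. That contradicts the
choice of $\xi_n$ and proves~\eqref{eq:trace}.

\emph{The contradiction.} There are $m \in \N$ and an unbounded set
$W \subseteq \omega_1$ such that the equation in~\eqref{eq:trace}
holds for all $\alpha \in W$ and all $n \ge m$. Since the $e_\alpha$
are injective, each $O_n$ with $n \ge m$ has at most one element. So
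$O = \bigcup_{n \ge m} O_n$ is contained in a countable
ordinal~$\gamma$. Take $\alpha \in W$ with
$\alpha \ge \gamma + \omega$. Then $e_\alpha$ maps the infinite set
$\alpha \setminus O$ injectively into $\{0,\dots,m-1\}$, which is
impossible.
\end{proof}

\begin{remark}
The last paragraph of the proof shows that the graphs of the functions
$e_\alpha$ give a non-trivial coherent family on $\N \times \omega_1$.
Non-triviality of this kind is what underlies~\cite[Theorem~A]{BL24},
where the columns are uncountable and discrete. The preceding
paragraphs transfer it to separable columns, at the price of one
cohomological degree.
\end{remark}

Neither alternative can be dropped from the theorem.

\begin{corollary}
\label{cor:which}
Let $X$ be a zero-dimensional space with an escaping sequence.
\begin{enumerate}
\item If $\CH$ holds, then $H^1(X) \neq 0$ and $H^2(X) = 0$.
\item\label{it:degree2} If $\limA = 0$, and in particular if $\PH$
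  holds, then $H^1(X) = 0$ and $H^2(X) \neq 0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:escape} with Proposition~\ref{prop:CH} for
the first item, and with Theorem~\ref{thm:H1}(\ref{it:H1zero}) for the
second. That $\PH$ implies $\limA = 0$ is known from~\cite{BBMT}, and
it also follows by applying Theorems~\ref{thm:analytic}
and~\ref{thm:H1}(\ref{it:H1conv}) to~$\Q$.
\end{proof}

\subsection{Coanalytic and projective sets}

By Theorem~\ref{thm:escape} and
Examples~\ref{ex:escape}(\ref{it:coanalytic}), the comparison theorem
fails, in $\ZFC$, for every coanalytic subset of the Cantor space that
is not Borel. Together with Section~\ref{sec:analytic}, this turns
into a characterization.

\begin{theorem}
\label{thm:characterization}
Assume $\PH$ and let $X \subseteq 2^\N$. Suppose that $X$ is
coanalytic, or else that $X$ is projective and projective determinacy
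holds. Then the following are equivalent.
\begin{enumerate}
\item\label{it:c1} The set $X$ is analytic.
\item\label{it:c2} The comparison map of $X$ is an isomorphism in all
  degrees and for all abelian groups of coefficients.
\item\label{it:c3} $\Hco^2(X;\Z) = 0$.
\end{enumerate}
In the coanalytic case, these conditions say that $X$ is Borel.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:analytic} shows that (\ref{it:c1})
implies~(\ref{it:c2}), and (\ref{it:c2}) implies~(\ref{it:c3}) because
$X$ is zero-dimensional. Suppose that $X$ is not analytic. By
Corollary~\ref{cor:which}(\ref{it:degree2}), in order to
refute~(\ref{it:c3}) it is enough to find an escaping sequence. For
coanalytic $X$ we have Examples~\ref{ex:escape}(\ref{it:coanalytic}).
For projective~$X$, fix a coanalytic set $P \subseteq 2^\N$ that is
not Borel. Under projective determinacy, Wadge's
lemma~\cite[21.14]{Kechris} holds for projective sets. So either $P$
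is a continuous preimage of $X$, or $X$ is a continuous preimage of
$2^\N \setminus P$. The second case would make $X$ analytic, and in
the first case Examples~\ref{ex:escape}(\ref{it:hard}) applies. The
final assertion is Souslin's theorem.
\end{proof}

\begin{remark}
The conjunction of $\PH$ and projective determinacy is consistent
relative to infinitely many Woodin cardinals. Apply
Theorem~\ref{thm:PH} to a weakly compact cardinal below the least of
them. They remain Woodin after this small forcing~\cite{HW}, and so
projective determinacy holds in the extension~\cite{MS}.
\end{remark}

\section{Discussion}
\label{sec:discussion}

\subsection{Summary of results}

No model of $\ZFC$ has sheaf and condensed cohomology agreeing on all
separable metrizable spaces. Under $\PH$ they agree on all analytic
spaces, and no coanalytic subset of the Cantor space outside that
class can be added to it. Table~\ref{tab:summary} shows the resulting
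picture for subsets of the Cantor space.

\begin{table}[htbp]
\caption{Integral condensed cohomology, in positive degrees, of
subsets of $2^\N$ that are not locally compact.}
\label{tab:summary}
\footnotesize
\begin{tabular}{L{2.4cm}L{2.7cm}L{3.1cm}L{2.9cm}}
\toprule
Subset & In $\ZFC$ & Under $\CH$ & Under $\PH$ \\
\midrule
arbitrary
  & $H^1 = 0$ if and only if $\limA = 0$ (Theorem~\ref{thm:H1})
  & non-zero exactly in degree $1$ (Theorem~\ref{thm:H1},
    Proposition~\ref{prop:CH})
  & $H^1 = 0$ (Theorem~\ref{thm:H1}) \\
\midrule
analytic
  & as above
  & as above
  & zero (Theorem~\ref{thm:analytic}) \\
\midrule
coanalytic, not Borel
  & $H^1 \oplus H^2 \neq 0$ (Theorem~\ref{thm:escape})
  & as above
  & $H^1 = 0$, $H^2 \neq 0$ (Corollary~\ref{cor:which}) \\
\bottomrule
\end{tabular}
\end{table}

The positive theorem holds in every dimension. The negative theorem,
and with it the characterization, is proved for zero-dimensional
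spaces only. We make no claim that the large cardinal assumptions are
optimal.

\subsection{Derived limits over compact subsets}

Since $\KK(X)$ is closed under intersections, the functors
$\cH^p(\KK(X);-)$ are the derived functors of the inverse limit over
$\KK(X)$. Section~\ref{sec:analytic} applies to all flabby sheaves,
and hence to the terms of a flabby resolution of an arbitrary
sheaf~$\mathcal{F}$. So, under $\PH$, every analytic space has a
spectral sequence
\[
  E_2^{p,q} = \lim\nolimits^p_{K \in \KK(X)}
  \Hsh^q(K;\mathcal{F}|_K) \;\Longrightarrow\;
  \Hsh^{p+q}(X;\mathcal{F})
\]
with the ordinary derived limits. For a coanalytic subset of $2^\N$
that is not Borel and the constant sheaf~$\Z$, such a spectral
sequence would be concentrated in the row $q = 0$ and would contradict
Theorem~\ref{thm:escape}. Thus a modification of the derived limits,
such as the one in~\cite{Melikhov}, can consistently be avoided for
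analytic spaces, and cannot be avoided for separable metrizable spaces
in general.

\end{document}
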